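# Translation of W-algebras at arbitrary level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arakawa, Creutzig and Feigin proved that quantum Drinfeld–Sokolov reduction commutes with tensoring by an integrable affine vertex algebra. We remove the integrability hypothesis. For vertex algebras the statement holds at every complex level after a completion. For simple Lie algebras, integrability is exactly the condition under which the completion can always be omitted. For modules of category $\mathcal O$ type no completion is needed. This gives translation functors between W-algebras at any two levels, and we show that they are coherently associative. We also confirm the expectation of Arakawa, Creutzig and Feigin that their translation induces Goodwin's translation on Zhu algebras.

## 1. Introduction

Let $\mathfrak g$ be a finite-dimensional simple complex Lie algebra or superalgebra, with a nondegenerate even supersymmetric invariant form. Let $f\neq0$ be an even nilpotent element. Fix a good grading $\mathfrak g=\bigoplus_{j\in\frac12\mathbb Z}\mathfrak g_j$ for $f$, given by the eigenvalues of $\operatorname{ad}x$, and put $\mathfrak n=\mathfrak g_{>0}$.

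We write $V^k$ for the universal affine vertex algebra, $H$ for Drinfeld–Sokolov cohomology, and $\mathcal W^k=H^0(V^k)$. The subalgebra $V(\mathfrak n)\subset V^k$ generated by $\mathfrak n$ does not depend on $k$. The term "vertex algebra" includes superalgebras.

### 1.1. Known results

Let $\mathfrak g$ be a Lie algebra, let $\ell\in\mathbb Z_{\ge0}$, and let $L=L_\ell(\mathfrak g)$ be the integrable quotient of $V^\ell$. Arakawa, Creutzig and Feigin [ACF] proved that

$$H(V\otimes L)\cong H(V)\otimes L\tag{1}$$

for every vertex algebra $V$ with a homomorphism $V^k\to V$, and likewise for modules. The reduction on the left is taken for the diagonal action. The case $\mathfrak g=\mathfrak{sl}_2$, $\ell=1$ is due to Bershtein, Feigin and Litvinov [BFL].

It is remarked in [ACF] that the proof also applies, including for superalgebras, when $x_{(0)}$ is semisimple on $L$ and the $x$-twisted Hamiltonian is bounded below with finite-dimensional eigenspaces. To my knowledge this is the most general known form of (1). For a Lie algebra $\mathfrak g$ and a quotient $L$ of $V^\ell$, this condition forces integrability.

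The isomorphism (1) gives translation functors that raise the level of a W-algebra by a nonnegative integer. In [ACF, §1.2] it is expected that the induced functors on Zhu algebras are independent of $\ell$ and agree with Goodwin's translation functors for finite W-algebras [Go]. Associativity is known for the latter [Go, Ma]. A different approach to affine translation functors, through the affine Skryabin theorem, is suggested in [Dh].

### 1.2. Results for vertex algebras

Let $V$ and $L$ be vertex algebras with homomorphisms $V^k\to V$ and $V(\mathfrak n)\to L$. Let $(C(V),d_0)$ be the BRST complex of $V$. The diagonal reduction $H(V\otimes L)$ is the cohomology of $C(V)\otimes L$ for a differential $d$ recalled in §2.

A *charge grading* on $L$ is a decomposition $L=\bigoplus_{j\in\frac12\mathbb Z}L^j$ such that all products are additive in the charge and $\mathfrak g_j\subset\mathfrak n$ has charge $j$. On quotients of $V^\ell$ we use the eigenvalues of $x_{(0)}$. For a vector space $E$ put

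$$E\,\widehat\otimes\,L=\bigcup_{j_0}\ \prod_{j\ge j_0}E\otimes L^j .$$

A sequence tends to zero if its lowest charge tends to infinity. If $E$ is a vertex algebra, all products $a_{(n)}b$ extend to this completion. A homomorphism is a linear map preserving these products and the vacuum.

**Theorem A.** *Let $k,\ell\in\mathbb C$ be arbitrary.*

1. *If $L$ has a charge grading, then $H(C(V)\widehat\otimes L,d)\cong H(V)\widehat\otimes L$, compatibly with all products.*
2. *If $L$ is any graded quotient of $V^\ell$, there is an injective homomorphism with dense image*
$$\iota:H^0(V^k\otimes L)\longrightarrow\mathcal W^k\,\widehat\otimes\,L .$$
*In particular there is a homomorphism $\tau:\mathcal W^{k+\ell}\to\mathcal W^k\widehat\otimes V^\ell$.*
3. *Suppose that $\mathfrak n$ has a homogeneous basis whose even members $u$ satisfy $(u_{(-1)})^m\mathbf 1=0$ in $L$ for large $m$. Then (1) holds for all $V$. Moreover $H(M\otimes N)\cong H(M)\otimes N$, compatibly with (1), for all $V$-modules $M$ and $L$-modules $N$. No grading and no action of $\mathfrak g$ on $L$ is required.*
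4. *Let $\mathfrak g$ be a Lie algebra and $L$ a non-integrable graded quotient of $V^\ell$. Then for some $r\geq0$ the algebra $V=L^{\otimes r}$ satisfies $H(V)=0$ and $H(V\otimes L)\ne0$.*

Part 3 contains the main theorem of [ACF], since root currents are nilpotent in $L_\ell(\mathfrak g)$. Part 4 shows that the completion in part 1 cannot be dropped for any other nonzero graded quotient.

### 1.3. Results for modules

We use the weight grading $\Delta$ for which $u\in\mathfrak g_j$ has weight $1-j$. On $\mathcal W^k$ it is the usual conformal weight. Write $Y(a,z)=\sum a_nz^{-n-\Delta(a)}$.

We treat two sectors at once. The Neveu–Schwarz (NS) sector consists of untwisted modules. The Ramond (R) sector consists of twisted modules in which every $a_n$ has $n\in\mathbb Z$. The sectors coincide if the good grading is integral.

A smooth $\widehat{\mathfrak g}$-module of level $\ell$ is an NS module over $V^\ell$ in the usual way. It is also an R module through the spectral flow

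$$u_n=ut^n+\ell\,(x|u)\,\delta_{n,0}.\tag{2}$$

Both identifications respect tensor products.

Fix a sector. A module has *positive energy* if it admits a $\frac12\mathbb Z_{\ge0}$-grading that each $a_n$ lowers by $n$. Define two categories:

- $\mathcal P_k$ consists of the positive energy $\mathcal W^k$-modules.
- $\mathcal O_\ell$ consists of the positive energy $V^\ell$-modules in which each vector is killed by all sufficiently long products of zero modes $u_0$, $u\in\mathfrak n$.

In the R sector, $\mathcal O_\ell$ contains all Weyl modules of level $\ell$. It also contains all highest weight modules for a Borel subalgebra containing $\mathfrak n+t\mathfrak g[t]$.

**Theorem B.** *Let $k,\ell\in\mathbb C$ and $N\in\mathcal O_\ell$.*

1. *Let $M$ be a $\widehat{\mathfrak g}$-module of level $k$ with a $\mathbb Z_{\geq0}$-grading that $\mathfrak gt^n$ lowers by $n$, regarded as a module in the given sector. Then*
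$$H(M\otimes N)\cong H(M)\otimes N$$
*as $H^0(V^k\otimes V^\ell)$-modules, where the action on the right is through $\iota$. The tensor products are algebraic.*
2. *For every $M\in\mathcal P_k$, the map $\tau$ makes $M\otimes N$ into a module $M\star N\in\mathcal P_{k+\ell}$. The bifunctor $\star$ is exact, and is independent of choices up to natural isomorphism.*
3. *There are natural isomorphisms $(M\star N_1)\star N_2\cong M\star(N_1\otimes N_2)$ satisfying the pentagon and unit axioms. Thus $\bigsqcup_k\mathcal P_k$ is a module category over $(\bigsqcup_\ell\mathcal O_\ell,\otimes_{\mathbb C})$.*

**Theorem C.** *Let $\mathfrak g$ be a Lie algebra, $M$ a module over the finite W-algebra $U(\mathfrak g,f)$, and $E$ a finite-dimensional $\mathfrak g$-module. For all $k,\ell\in\mathbb C$, the map $\tau$ induces a $U(\mathfrak g,f)$-module structure on $M\otimes E$ that is naturally isomorphic to Goodwin's translation $M\circledast E$. The same holds for the module structure defined in [ACF, §1.2].*

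The method is as follows. Following [ACF], we view $d$ as a deformation of $d_0$ and work in the reduced BRST complex. We trivialize this deformation once and for all over $V(\mathfrak n)$, by the standard Maurer–Cartan argument (cf. [GM]). We then study the convergence of the resulting gauge transformation.

## 2. The BRST complex

We follow [KRW, KW]. Let $u_\alpha$ be a basis of $\mathfrak n$, with $u_\alpha\in\mathfrak g_{j_\alpha}$ of parity $p(\alpha)$, and let $c_{\alpha\beta}^\gamma$ be the structure constants.

Let $\mathcal F$ be the free field algebra generated by ghosts $\varphi_\alpha,\varphi^\alpha$, of ghost degrees $-1,1$, and by neutral fields $\Phi_\alpha$ for $j_\alpha=\frac12$. The latter satisfy $[\Phi_\alpha{}_\lambda\Phi_\beta]=(f|[u_\alpha,u_\beta])$. Set $\Phi_\alpha=0$ for the other $\alpha$. Then $C_k=V^k\otimes\mathcal F$ has the differential $d_0=Q_{(0)}$, where

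$$Q=\sum_\alpha\Big((-1)^{p(\alpha)}u_\alpha\varphi^\alpha+(f|u_\alpha)\varphi^\alpha+\varphi^\alpha\Phi_\alpha\Big)-\frac12\sum_{\alpha,\beta,\gamma}(-1)^{p(\alpha)p(\gamma)}c_{\alpha\beta}^\gamma\,\varphi_\gamma\varphi^\alpha\varphi^\beta .$$

The complex of an NS module $M$ is $C(M)=M\otimes\mathcal F$. For an R module we replace $\mathcal F$ by a fixed positive energy Ramond Fock module (cf. [KW2]).

We use two gradings.

| | $u\in\mathfrak g_j$ | $\varphi_\alpha$ | $\varphi^\alpha$ | $\Phi_\alpha$ |
|---|---|---|---|---|
| standard weight $\mathrm{wt}$ | $1$ | $1$ | $0$ | $\frac12$ |
| weight $\Delta$ | $1-j$ | $1-j_\alpha$ | $j_\alpha$ | $\frac12$ |

The element $Q$ has weight $1$. We quote the following from [KRW, §2] and [KW, §4, Theorem 4.1].

**(F1)** $[Q_\lambda Q]=0$. The span of the elements $\varphi_\alpha$ and $d_0\varphi_\alpha\in\pm u_\alpha+\mathcal F$ is closed under the $\lambda$-bracket.

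**(F2)** Let $J^u\in u+\mathcal F$ be the current $u$ with its usual quadratic ghost correction. The elements $J^u$ ($u\in\mathfrak g_{\le0}$), $\varphi^\alpha$ and $\Phi_\alpha$ freely generate a $d_0$-stable subalgebra $C_k^-\subset C_k$. Their brackets are linear in these generators and the vacuum. For every $k$,
$$H^0(C_k^-,d_0)=\mathcal W^k,\qquad H^i(C_k^-,d_0)=0\quad(i\ne0).$$

The generators of $C_k^-$ have weight at least $\frac12$ and nonnegative ghost degree. So $C_k^-$ has finite-dimensional weight spaces, and $\mathcal W^k$ is its subalgebra of degree zero cocycles.

Put

$$B=\sum_\alpha(-1)^{p(\alpha)}\varphi^\alpha\otimes u_\alpha\in C_k^-\otimes V(\mathfrak n).$$

The diagonal differential is $d=d_0+B_{(0)}$.

Let $\delta:C_{k+\ell}\to C_k\otimes V^\ell$ be the homomorphism that sends $u$ to $u\otimes1+1\otimes u$ and fixes $\mathcal F$. Then $\delta(Q)=Q+B$, so $\delta d_0=d\delta$. Also $\delta(C_{k+\ell}^-)\subset C_k^-\otimes V^\ell$.

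By (F1), $(Q+B)_{(0)}(Q+B)=0$. For $i\ge1$ we have $Q_{(i)}\varphi^\alpha=0$, because its components would have negative standard weight. Skew-symmetry therefore gives $B_{(0)}Q=Q_{(0)}B$, and hence

$$2d_0B+B_{(0)}B=0.\tag{3}$$

In all tensor products below, the factor $C_k$ has charge zero.

## 3. A universal gauge transformation

Let $U$ be $V(\mathfrak n)$ or a finite tensor product of algebras $V^{\ell_i}$, graded by total charge. Let $A$ be $C_k^-\otimes U$ or $\mathcal W^k\otimes U$, and write $A_\Delta^j$ for its component of weight $\Delta$ and charge $j$. Then

$$\mathfrak L(A)=\prod_{j>0}A_1^j/\partial A_0^j,\qquad[a,b]=a_{(0)}b,$$

is a pronilpotent Lie superalgebra. Let $G(A)$ be the group obtained by exponentiating its even elements of ghost degree zero. This group acts on $\mathbb Cd_0\ltimes\mathfrak L(A)$ by the adjoint action. It acts on the completion $\widehat A$ by the automorphisms $\exp Y_{(0)}$.

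**Proposition 1.**

1. *$G(\mathcal W^k\otimes U)$ embeds in $G(C_k^-\otimes U)$ as the stabilizer of $d_0$.*
2. *There is $F_k=e^X\in G(C_k^-\otimes V(\mathfrak n))$ with $\operatorname{Ad}(F_k)d_0=d_0+B$.*

*Proof.* Take $A=C_k^-\otimes U$. Its associated graded for the PBW filtration is a free differential supercommutative algebra. So $\ker\partial=\mathbb C\mathbf 1$, and for $j>0$ we have an exact sequence of $d_0$-complexes

$$0\to A_0^j\xrightarrow{\ \partial\ }A_1^j\to\mathfrak L(A)^j\to0 .$$

By (F2), the first two complexes have cohomology only in degree zero. The long exact sequence gives

$$H^0(\mathfrak L(A))=\mathfrak L(\mathcal W^k\otimes U),\qquad H^1(\mathfrak L(A))=0.\tag{4}$$

For even $Y$ of ghost degree zero,

$$e^{\operatorname{ad}Y}d_0-d_0=-\frac{e^{\operatorname{ad}Y}-1}{\operatorname{ad}Y}\,(d_0Y).$$

The operator applied to $d_0Y$ is invertible. Thus $e^Y$ fixes $d_0$ exactly when $d_0Y=0$. There are no negative ghost degrees, so part 1 follows from (4).

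By (3), the element $d_0+B$ has zero bracket with itself. Consider any $D=d_0+B'$ with $[D,D]=0$, where $B'$ is odd of ghost degree one. Let $b$ be the component of $B'$ of lowest charge $j$. The charge $j$ part of $[D,D]=0$ says that $d_0b=0$. By (4), $b=d_0Y$ for an even $Y$ of charge $j$ and ghost degree zero.

Then $e^{\operatorname{ad}Y}D-d_0$ has only components of charge greater than $j$. Starting from $d_0+B$ and iterating, we obtain a convergent product in $G(A)$ that carries $d_0+B$ to $d_0$. Let $F_k$ be its inverse. ∎

Fix such an element $F=F_k$ for each $k$. It does not depend on $\ell$.

**Example.** For $\mathfrak{sl}_2$ we have $Q=(e+1)\varphi$ and $B=\varphi\otimes e$, where $\varphi=\varphi^\alpha$. Also $d_0J^x=\varphi$ and $[J^x{}_\lambda\varphi]=-\varphi$. The element

$$X=-J^x\otimes\log(1+e)$$

satisfies $(\operatorname{ad}X)^md_0=\varphi\otimes(\log(1+e))^m$ for $m\ge1$. So $e^{\operatorname{ad}X}d_0=d_0+B$.

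**Convergence.** Let $P$ be a differential module over $(C_k^-\otimes U,d_0)$, in either sector. For $a$ of weight $1$ we have $a_0=a_{(0)}$ and $[a_0,b_n]=(a_{(0)}b)_n$. Hence $\mathbb Cd_0\ltimes\mathfrak L$ acts on $P[[\epsilon]]$, with $Y=\sum Y^j$ acting as $Y(\epsilon)=\sum\epsilon^{2j}Y_0^j$.

We say that $Y$ *converges on $P$* if, for each $v\in P$,

$$Y_0^{j_1}\cdots Y_0^{j_r}v=0\quad\text{whenever $j_1+\dots+j_r$ is sufficiently large.}$$

In that case $e^{\pm Y(\epsilon)}$ preserve $P[\epsilon]$, and we may put $\epsilon=1$ in formal identities. In particular:

$$\text{if $X$ converges on $P$, then }F:(P,d_0)\to(P,d)\text{ is an isomorphism of complexes.}\tag{5}$$

## 4. Proof of Theorem A

### 4.1. Part 1

The zero mode of $X^j$ is a derivation of $C(V)\otimes L$ that raises the charge by $j$. So $F$ is an automorphism of $C(V)\widehat\otimes L$, and $Fd_0=dF$ by Proposition 1. Since $d_0$ preserves the charge, its cohomology is $H(V)\widehat\otimes L$. ∎

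### 4.2. Part 2

Put $K=C_k^-\otimes L$, with the differential $d$.

**Step 1: the embedding.** The inclusion $K\subset C_k\otimes L$ is a quasi-isomorphism, by the argument of [KW], which we recall.

By (F1), the modes $\varphi_{\alpha,(-n)}$ and $(d\varphi_\alpha)_{(-n)}$, $n\ge1$, span a differential Lie superalgebra $\mathfrak a$. It is acyclic, so $H(U(\mathfrak a))=\mathbb C$. The action map $U(\mathfrak a)\otimes K\to C_k\otimes L$ is a chain map. It is bijective, because it sends ordered monomials to a basis of the associated graded for the PBW filtration of $V^k$.

Thus $H^0(V^k\otimes L)$ is the algebra of degree zero cocycles in $K$. The map $F^{-1}$ is a homeomorphism from the degree zero $d$-cocycles in $C_k^-\widehat\otimes L$ onto $\mathcal W^k\widehat\otimes L$. Define $\iota$ to be its restriction, and put

$$\tau=F^{-1}\circ\delta .$$

Both maps preserve weights, and $\iota$ is injective. For density it remains to show that, in each weight, the degree zero cocycles of $K$ are dense among those of the completion.

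**Step 2: finite subcomplexes.** Let $\mathfrak c$ be the Lie superalgebra spanned by the modes $\delta(g)_{(-n)}$, where $n\ge1$ and $g$ runs through the generators of $C_{k+\ell}^-$. The same PBW argument shows that $U(\mathfrak c)\otimes L\to K$ is bijective. Put

$$K_r=U(\mathfrak c)\,(1\otimes L_{\mathrm{wt}\le r}).$$

These spaces exhaust $K$ and have finite-dimensional weight spaces.

The modes $\delta(g)_{(n)}$ with $n\ge0$ preserve $1\otimes L_{\mathrm{wt}\le r}$. Hence $K_r$ is a $C_{k+\ell}^-$-submodule. It is also $d$-stable, because $d\delta=\delta d_0$ and

$$d(1\otimes b)=\sum_\alpha\sum_{n\ge0}\pm\,\varphi^\alpha_{(-n-1)}\mathbf 1\otimes u_{\alpha,(n)}b .$$

**Step 3: the leading differential.** Give $K$ a vector space grading $s$ by modifying the standard weight so that $\Phi_{\alpha,(-n)}$, $n\geq1$, has degree $n$. Each $K_r$ is graded. We have $d=d'+d''$, where $d''$ has $s$-degree $0$ and

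$$d'=\sum_\alpha(f|u_\alpha)\varphi^\alpha_{(0)}+\sum_\alpha\sum_{n\ge0}\varphi^\alpha_{(-n-1)}\Phi_{\alpha,(n)}$$

has $s$-degree $-1$. Thus $d'$ and $d''$ are anticommuting differentials on $K_r$.

Filter $K_r$ by the PBW filtration of $U(\mathfrak c)$. The associated graded is $S(\mathfrak c)\otimes L_{\mathrm{wt}\le r}$. The modes $\varphi^\alpha_{(0)}$ and $\Phi_{\alpha,(n)}$, $n\ge0$, kill $1\otimes L$. So $d'$ induces a derivation of $S(\mathfrak c)$ and does not act on the second factor.

For each $n\ge1$, this derivation maps the span of the $\delta(J^u)_{(-n)}$ and $\Phi_{\alpha,(-n)}$ to the span of the $\varphi^\beta_{(-n)}$. Up to parity signs, it is the map

$$\mathfrak g_{\le1/2}\to\mathfrak n^*,\qquad u\mapsto(f|[u,\cdot\,]).$$

This map is onto, since $\operatorname{ad}f$ is injective on $\mathfrak n$. The Koszul complex of a surjection has cohomology only in degree zero. Therefore $H^1(K_r,d')=0$.

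**Step 4: lifting leading terms.** Let $v_0\in K$ have ghost degree zero, be homogeneous for $\Delta$ and $s$, and satisfy $d'v_0=0$. Choose $r$ with $v_0\in K_r$.

By Step 3 we can successively solve $d'v_{i+1}=-d''v_i$ in $K_r$, in the same weight and with $s(v_i)=s(v_0)+i$. The process terminates by finite-dimensionality. So $v_0$ is the lowest $s$-component of the $d$-cocycle $\sum v_i\in K$.

In ghost degree zero and fixed weight, $K$ is bigraded by $s$ and by charge. Each of these two gradings is bounded below and has finite-dimensional components. Hence they define the same completion.

Now take a $d$-cocycle in this completion. Its lowest $s$-component is $d'$-closed, so we can cancel it by subtracting a cocycle of $K$. Repeating this proves density. ∎

### 4.3. Part 3

Take the basis $u_\alpha$ to be the one in the hypothesis. We show that $X$ converges on $P\otimes N$ for every $C_k^-$-module $P$ and every $L$-module $N$.

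Apply this to $C(V)\otimes L$ and to $C(M)\otimes N$. Then (5) gives the required isomorphisms. They respect the products and the module actions, because zero modes are derivations.

Call $n_1+\dots+n_r$ the *degree* of a product of modes $a^1_{n_1}\cdots a^r_{n_r}$. A term $a\otimes b$ of $X^j$ has $\mathrm{wt}(b)\ge1$, so

$$\Delta(a)=1+j-\mathrm{wt}(b)\le j.$$

Fix $p\in P$ and $v\in N$, and put $j=j_1+\dots+j_r$. Then $X_0^{j_1}\cdots X_0^{j_r}(p\otimes v)$ is a sum of terms $\pm\mathbf ap\otimes\mathbf bv$ of the following form:

- $\mathbf a$ is a product of modes, of some degree $e$, of elements of total weight at most $j$;
- $\mathbf b$ is a product of modes of $V(\mathfrak n)$, of degree $-e$ and total charge $j$.

**Upper bound for $e$.** Choose $q\ge0$ such that $g_np=0$ for all $n>q$ and all generators $g$ of $C_k^-$. The generators have weight at least $\frac12$. So $\mathbf a$ expands into products of at most $2j$ generator modes, each product having degree $e$.

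By (F2), we can reorder such a product so that a mode of largest degree is on the right, without increasing the number of factors. Hence

$$\mathbf ap\ne0\ \Longrightarrow\ e\le2qj.\tag{6}$$

**Lower bound for $e$.** The algebra $\mathcal U=U(\mathfrak n[t,t^{-1}])$ is bigraded by degree and charge. Let $I$ be the left ideal spanned by the bihomogeneous elements that kill $v$. Put $R=\operatorname{gr}\mathcal U/\operatorname{gr}I$, for the PBW filtration.

The ring $R$ is bigraded, supercommutative, and generated by the $u_{\alpha,n}$. These generators vanish for large $n$. For even $u_\alpha$, the modes commute and $u_\alpha(z)^m=0$ on $N$. So the Laurent series $\sum_nu_{\alpha,n}z^{-n}$ over $R$ is nilpotent. Reducing modulo each prime ideal shows that all its coefficients are nilpotent. The odd generators are nilpotent as well.

Only finitely many nonzero generators satisfy $-n<(2q+1)j_\alpha$. Each occurs with bounded exponent in a nonzero monomial. Hence there is a constant $c$ such that $R$ vanishes in degree $-e$ and charge $j$ unless $e\ge(2q+1)j-c$. It follows that

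$$\mathbf bv\ne0\ \Longrightarrow\ e\ge(2q+1)j-c.\tag{7}$$

For $j>c$ the inequalities in (6) and (7) are incompatible. So $X$ converges. ∎

### 4.4. Part 4

For a quotient $V$ of a universal affine vertex algebra, let $\mathcal X_V\subset\mathfrak g^*\cong\mathfrak g$ be the variety of $V/C_2(V)$. We use two results of Arakawa [A, §4]:

- on the Kazhdan–Lusztig category, $H^i=0$ for $i\ne0$, so $H^0$ is exact;
- for a graded quotient $V$, one has $H^0(V)\ne0$ if and only if $f\in\mathcal X_V$.

First, $\mathcal X_L\ne\{0\}$. Otherwise $(e_{\theta,(-1)})^m\mathbf 1\in C_2(L)$ for some $m$, where $\theta$ is the highest root. But $C_2(V^\ell)$ has no nonzero vector of standard weight $m$ and Cartan weight $m\theta$. So $(e_{\theta,(-1)})^m\mathbf 1=0$ in $L$, and $L$ would be integrable.

Thus $\mathcal X_L$ is a nonzero invariant cone, and so it spans $\mathfrak g$. Put $n=\dim\mathfrak g$, and let $V'$ be the diagonal image of $V^{n\ell}$ in $L^{\otimes n}$. The homomorphism $V'/C_2(V')\to(L/C_2(L))^{\otimes n}$ shows that

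$$\mathcal X_{V'}\supset\mathcal X_L+\dots+\mathcal X_L=\mathfrak g\qquad(n\text{ summands}).$$

So $H(V')\ne0$, and $H(L^{\otimes n})\ne0$ by exactness. On the other hand $H(L^{\otimes0})=H(\mathbb C)=0$, since $f\ne0$. Hence some $r<n$ satisfies $H(L^{\otimes r})=0\ne H(L^{\otimes r}\otimes L)$. ∎

## 5. Proof of Theorem B

### 5.1. Tame modules

Let $A$ be a vertex algebra graded by weight and charge. A *monomial* is a product of modes of bihomogeneous elements. It has a total degree and a total charge. Call an $A$-module *tame* if each vector $v$ satisfies:

- **(a)** all monomials of sufficiently large degree kill $v$;
- **(b)** for each $n$, all monomials of degree $n$ and sufficiently large charge kill $v$.

**Lemma 2.** *The modules in $\mathcal P_k$ and $\mathcal O_\ell$ are tame. For $M$ as in Theorem B(1), $C(M)$ is tame over $C_k^-$. A tensor product of tame modules is tame over the tensor product of the algebras.*

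*Proof.* Positive energy implies (a). Condition (b) is vacuous when the algebra has charge zero. This settles $\mathcal P_k$, and also $C(M)$ in the R sector.

In the NS sector, the standard weight is bounded below on $C(M)$. The generators of $C_k^-$ satisfy $\Delta\ge\mathrm{wt}$. So a monomial of degree $n$ lowers the standard weight by at least $n$, which gives (a).

Next let $v\in N\in\mathcal O_\ell$. Expand a monomial of degree $n$ into products of current modes. Order each product from left to right as follows: negative modes, zero modes of $\mathfrak g_{\le0}$, zero modes of $\mathfrak n$, positive modes.

Suppose such a product does not kill $v$. By positive energy there are finitely many choices for the fourth factor. By local nilpotence there are then finitely many choices for the third. Since $n$ is fixed, there are finitely many choices for the first. The second factor has nonpositive charge. So the total charge is bounded above, which is (b).

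Finally, consider a monomial of degree $n$ acting on $v_1\otimes v_2$. By (a), only finitely many splittings $n=n_1+n_2$ contribute, and none do if $n$ is large. For each splitting, (b) bounds both charges from above. ∎

**Lemma 3.** *Let $A$ be as in §3, and let $P$ be a tame $A$-module.*

1. *For $a=\sum_ja^j\in\widehat A$ of fixed weight, the sum $a_n=\sum_ja_n^j$ is finite on each vector. Any weight-preserving homomorphism from a graded vertex algebra $A'$ to $\widehat A$ makes $P$ an $A'$-module.*
2. *Every $Y\in\mathfrak L(A)$ converges on $P$. The group $G(A)$ acts on $P$, and $g(a_nv)=(ga)_n\,gv$.*

*Proof.* Finiteness follows from (b), and $a_nv=0$ for large $n$ by (a).

Consider an instance of the Borcherds identity for components $a^j$ and $b^{j'}$, applied to $v$. All its terms are monomials of one fixed degree and of charge $j+j'$. By (b), they all vanish when $j+j'$ is large. Since $j$ and $j'$ are bounded below, only finitely many pairs $(j,j')$ contribute. Adding these identities gives the Borcherds identity for $a$ and $b$. This proves part 1.

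Convergence is (b) with $n=0$. The remaining assertions follow from the formal identities in $\epsilon$ by putting $\epsilon=1$. ∎

### 5.2. Parts 1 and 2

By Lemmas 2 and 3, $X$ converges on $C(M)\otimes N$. By (5), $F$ induces an isomorphism $H(M)\otimes N\to H(M\otimes N)$.

The module $H(M)$ is tame, as a subquotient of $C(M)$. So $H^0(V^k\otimes V^\ell)$ acts on $H(M)\otimes N$ through $\iota$. Lemma 3(2) gives $F(\iota(a)_nv)=a_nF(v)$. This proves part 1.

For $M\in\mathcal P_k$, apply Lemma 3(1) to $\tau$ and $M\otimes N$. The resulting module $M\star N$ has positive energy for the total grading. The construction is functorial, and it is exact because its underlying space is $M\otimes N$.

By Proposition 1(1), any other choice of $F$ has the form $Fg$ with $g\in G(\mathcal W^k\otimes V(\mathfrak n))$. This replaces $\tau$ by $g^{-1}\tau$. The action of $g^{-1}$ on $M\otimes N$ is then a natural isomorphism between the two functors. This proves part 2. ∎

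### 5.3. Part 3

We first check that completed maps can be composed. The formula $\tau=F^{-1}\delta$ defines $\tau$ on all of $C_{k+\ell}^-$. Let $\phi$ be $\delta$ or $\tau$, and let $U$ be as in §3. Let $h$ be the largest eigenvalue of $\operatorname{ad}x$.

Take $a\otimes b\in C_{k+\ell}^-\otimes U$ of weight $\Delta$ and charge $j>0$. Let $a'$ be a component of $\phi(a)$ of charge $j'$. The total charge of $a'\otimes b$ is

$$j'+j=(\Delta(a')+j')+\mathrm{wt}(b)-\Delta .$$

Here $\mathrm{wt}(b)\ge\max(1,j/h)$. Also $\Delta(a')+j'\ge0$, with equality only for multiples of the vacuum, for which $j'=0$. So $j'+j$ tends to infinity with $j$, and it is positive when $\Delta=1$.

Therefore $\phi\otimes1$ extends continuously in each weight, and it induces a homomorphism

$$G(C_{k+\ell}^-\otimes U)\to G(C_k^-\otimes V^\ell\otimes U).$$

By condition (b), each mode acting on a given vector of a tame module depends continuously on an element of fixed weight. Hence an element acting on $(M\star N_1)\otimes N_2\otimes\cdots$ acts as its image under $\tau\otimes1$ does on $M\otimes N_1\otimes N_2\otimes\cdots$.

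Number the factors of $C_k^-\otimes V^{\ell_1}\otimes V^{\ell_2}\otimes\cdots$ by $0,1,2,\dots$. Let $F^{0\dots p,\;p+1\dots q}$ be the image of $F_{k+\ell_1+\dots+\ell_p}$ under the following map: iterate $\delta$ on the first factor, and embed $V(\mathfrak n)$ diagonally in the factors $p+1,\dots,q$. If $\kappa:V^{\ell+\ell'}\to V^\ell\otimes V^{\ell'}$ is the diagonal map, then $(\delta\otimes1)\delta=(1\otimes\kappa)\delta$. So this notation is unambiguous.

As for a Drinfeld twist, define

$$\Psi=(F^{0,12})^{-1}F^{01,2}F^{0,1}.$$

Write $B^{0i}$ for $B$ placed in the factors $0$ and $i$. The map $\delta\otimes1$ intertwines $d_0$ with $d_0+B^{01}$ and sends $B$ to $B^{02}$. Hence

$$\begin{aligned}\operatorname{Ad}(F^{0,1})\,d_0&=d_0+B^{01},\\ \operatorname{Ad}(F^{01,2})(d_0+B^{01})&=d_0+B^{01}+B^{02}=\operatorname{Ad}(F^{0,12})\,d_0 .\end{aligned}$$

So $\Psi$ fixes $d_0$. By Proposition 1(1), it lies in $G(\mathcal W^k\otimes V^{\ell_1}\otimes V^{\ell_2})$. It therefore acts naturally on $M\otimes N_1\otimes N_2$.

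Next,

$$\begin{aligned}(\tau\otimes1)\tau&=(F^{01,2}F^{0,1})^{-1}(\delta\otimes1)\delta,\\ (1\otimes\kappa)\tau&=(F^{0,12})^{-1}(\delta\otimes1)\delta .\end{aligned}$$

Thus $\Psi\circ(\tau\otimes1)\tau=(1\otimes\kappa)\tau$. By Lemma 3(2), $\Psi$ is an isomorphism

$$(M\star N_1)\star N_2\longrightarrow M\star(N_1\otimes N_2).$$

The pentagon axiom is the identity

$$(1\otimes1\otimes\kappa)\Psi\cdot(\tau\otimes1\otimes1)\Psi=(1\otimes\kappa\otimes1)\Psi\cdot(\Psi\otimes1).$$

By Proposition 1(1), we may check it in the larger group attached to $C_k^-$. There,

$$\begin{aligned}(1\otimes1\otimes\kappa)\Psi&=(F^{0,123})^{-1}F^{01,23}F^{0,1},\\(\tau\otimes1\otimes1)\Psi&=(F^{0,1})^{-1}(F^{01,23})^{-1}F^{012,3}F^{01,2}F^{0,1},\\(1\otimes\kappa\otimes1)\Psi&=(F^{0,123})^{-1}F^{012,3}F^{0,12}.\end{aligned}$$

Both sides of the pentagon identity equal $(F^{0,123})^{-1}F^{012,3}F^{01,2}F^{0,1}$.

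Finally, the augmentation $V(\mathfrak n)\to\mathbb C$ sends $F$ to $1$. So $M\star\mathbb C=M$ for the trivial module of level $0$. For the same reason, $\Psi$ acts as the identity if $N_1$ or $N_2$ is this trivial module. ∎

## 6. Proof of Theorem C

In this section $\mathfrak g$ is a Lie algebra.

### 6.1. Zhu algebras and Goodwin's functor

Write $a\mapsto\bar a$ for the map to the Zhu algebra taken with respect to $\Delta$. The defining relations [DK, §2] give

$$[\bar a,\bar b]=\overline{a_{(0)}b}\ \text{ if }\Delta(a)=1,\qquad\overline{\partial a}=0\ \text{ if }\Delta(a)=0.\tag{8}$$

We use the following known facts.

**(Z1)** [DK, §§3, 5]. One has $\operatorname{Zhu}V^\ell=U(\mathfrak g)$, with $\bar u=u+\ell(x|u)$. Also $\operatorname{Zhu}C_k=\widetilde U\otimes\mathrm{Cl}(\mathfrak n\oplus\mathfrak n^*)$, where $\widetilde U$ is the tensor product of $U(\mathfrak g)$ with the Weyl algebra of $\mathfrak g_{1/2}$. The element $\bar Q$ is the Chevalley–Eilenberg element for the homomorphism

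$$\mu:\mathfrak n\to\widetilde U,\qquad u_\alpha\mapsto u_\alpha+\bar\Phi_\alpha+(f|u_\alpha).$$

The natural map $\operatorname{Zhu}\mathcal W^k\to H^0(\operatorname{Zhu}C_k,\operatorname{ad}\bar Q)$ is an isomorphism.

**(Z2)** [DK, Appendix; BGK, §2]. Put $\Gamma=\widetilde U/\widetilde U\mu(\mathfrak n)$. In ghost degree zero, reduce modulo the left ideal generated by $\mu(\mathfrak n)$ and the $\bar\varphi_\alpha$. This identifies the cohomology algebra in (Z1) with $U(\mathfrak g,f)=\Gamma^{\mathfrak n}$.

**(Z3)** [Go, Theorem 3.14 and §4.2]. For a $U(\mathfrak g,f)$-module $M$, put $\mathcal M=\Gamma\otimes_{U(\mathfrak g,f)}M$. Then $\mathcal M^{\mathfrak n}=M$. By definition,

$$M\circledast E=(\mathcal M\otimes E)^{\mathfrak n},$$

where $\mathfrak g$ acts diagonally and the Weyl algebra acts on $\mathcal M$.

The conventions of [Go] differ from ours by signs. That paper assumes $M$ finitely generated, but all the functors involved commute with filtered colimits.

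### 6.2. The functor induced by $\tau$

Let $P=\mathcal M\otimes\Lambda\mathfrak n^*$. This is a $\operatorname{Zhu}C_k$-module on which $\bar Q$ acts as the Chevalley–Eilenberg differential. Its degree zero kernel is $M$. By (Z1) and (Z2), the action of $\operatorname{Zhu}\mathcal W^k$ on this kernel is the given action of $U(\mathfrak g,f)$.

The shift $\ell(x|u)$ in (Z1) is additive in the level. So $\delta$ induces the usual coproduct on $U(\mathfrak g)$. It follows that the degree zero kernel of $\overline{\delta(Q)}=\bar Q+\bar B$ on $P\otimes E$ is $M\circledast E$. For $w\in\mathcal W^{k+\ell}$, the operator $\overline{\delta(w)}$ restricts to Goodwin's action of $\bar w$, again by (Z2).

An element of charge $j$ raises the $x$-eigenvalue on $E$ by $j$. Hence $\overline{\tau(w)}$ and $\bar X$ are finite sums on $P\otimes E$, and $\bar X$ is nilpotent. By (8), the assignments $d_0\mapsto\bar Q$ and $Y\mapsto\bar Y$ define a representation of $\mathbb Cd_0\ltimes\mathfrak L$. Proposition 1 and (8) now give

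$$e^{\bar X}\bar Qe^{-\bar X}=\bar Q+\bar B,\qquad e^{\bar X}\,\overline{\tau(w)}\,e^{-\bar X}=\overline{\delta(w)} .$$

Thus $e^{\bar X}$ restricts to a bijection $M\otimes E\to M\circledast E$. It carries $\overline{\tau(w)}$ to Goodwin's action of $\bar w$, and it is natural in $M$ and $E$. This proves the first assertion of Theorem C.

### 6.3. Comparison with the construction of [ACF]

Let $L=L_\ell(\mathfrak g)$ be integrable. Then $K=C_k^-\otimes L$ has finite-dimensional weight spaces [ACF, §4], so $F$ acts on $K$.

The isomorphism of [ACF] is defined as follows. Put $\xi=1\otimes x$. Choose a $d$-cocycle $\hat\xi\in K$ of weight one and ghost degree zero that is congruent to $\xi$ modulo positive charge. For $v\in K$ of charge $j$, let $\sigma(v)$ be the unique eigenvector of $\hat\xi_{(0)}$ with eigenvalue $j$ that is congruent to $v$ modulo higher charge. The translation homomorphism of [ACF] is $\sigma^{-1}\delta$.

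The element $F^{-1}\hat\xi$ is a $d_0$-cocycle. So it lies in $\mathcal W^k\otimes L$, and it is congruent to $\xi$ modulo positive charge.

Define $\mathfrak L(\mathcal W^k\otimes L)$ as in §3. It is finite-dimensional and nilpotent, and $\operatorname{ad}\xi$ acts on its charge $j$ part as multiplication by $j$. If $b$ has charge $j>0$, then $\exp(\operatorname{ad}b/j)$ removes the term $b$ from $\xi+b+(\text{higher charge})$. Iterating, we obtain $g=e^Y\in G(\mathcal W^k\otimes L)$ with

$$g\,\xi_{(0)}\,g^{-1}=(F^{-1}\hat\xi)_{(0)} .$$

Then $Fg$ conjugates $\xi_{(0)}$ to $\hat\xi_{(0)}$, and it is the identity modulo higher charge. By uniqueness, $\sigma=Fg$. Hence

$$\sigma^{-1}\delta=g^{-1}\tau .$$

Suppose $E$ is a module over $\operatorname{Zhu}L$, as in [ACF]. By (8), the operator $e^{-\bar Y}$ on $M\otimes E$ carries the action induced by $\tau$ to the action induced by $\sigma^{-1}\delta$. It is natural in $M$ and $E$. This completes the proof of Theorem C. ∎

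The same identity, together with Lemma 3(2), shows that for an integrable highest weight module $N$ the functor $-\star N$ is isomorphic on $\mathcal P_k$ to the translation functor of [ACF]. So Theorem B(3) also gives the associativity of those functors on positive energy modules.
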